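\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\let\eps=\varepsilon
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caG}{{\mathcal G}}
\newcommand{\caI}{{\mathcal I}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\caZ}{{\mathcal Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\begin{document}

\title[Optimal self-averaging]{Optimal self-averaging and Gaussian fluctuations for a lattice Schr\"odinger equation with weak random potential}
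\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the fluctuations of the Wigner transform in the kinetic limit of the Anderson model on $\bbZ^3$ with coupling constant $\lambda$. For Gaussian or bounded potentials, the fluctuations are sub-Gaussian on the scale $\lambda^{1/2}$, uniformly over normalized initial states and without logarithmic loss. For Gaussian potentials we show that this scale is attained at every positive kinetic time. The worst-case $r$-th central moment is therefore of order exactly $\lambda^{r/2}$, where the previous bound, due to Butz, was $\lambda^{1/90}$. For a fixed summable initial state we prove a central limit theorem on the smaller scale $\lambda$. We also obtain self-averaging for all times $t\ll\lambda^{-5/2}$, bounds in higher dimensions, and almost sure convergence for general initial states.
\end{abstract}

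\maketitle

\section{Introduction}
\noindent The Anderson model \cite{anderson} describes an electron in a crystal with impurities by the Hamiltonian
\begin{equation}
H=H_0+\lambda V,\qquad H_0=-\tfrac12\Delta,\qquad V(x)=\omega_x,
\end{equation}
on $\ell^2(\bbZ^d)$. Here $\Delta$ is the nearest-neighbor Laplacian, and the $\omega_x$ are i.i.d.\ with mean zero and variance one. We always assume that they are \emph{Gaussian or bounded}. For small $\lambda$, the potential needs a time of order $\lambda^{-2}$ to scatter the wave function $\phi_t=e^{-itH}\phi_0$. On this kinetic scale, the disorder average of the Wigner transform of $\phi_t$ follows a linear Boltzmann equation. This was proved by Spohn \cite{spohn} and Erd\H{o}s and Yau \cite{erdyau} in the continuum, and by Chen \cite{chen_rs} on $\bbZ^3$.

We ask how far a single realization can be from this average. Let $d=3$, and let $Y$ be the scaled Wigner transform at time $T\lambda^{-2}$, tested against a function $J$ on phase space. Chen \cite{chen_lp} showed that all moments of $Y-\bbE Y$ tend to zero under a condition on the singularities of $\widehat{\phi_0}$. Butz \cite{butz} removed this condition. For Gaussian potentials, his proof gives
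\begin{equation}
\label{butzbound}
\sup_{\norm{\phi_0}_2\le1}\bbE|Y-\bbE Y|^r\le C(J,T)^r\lambda^{1/90}\qquad(r\ge1).
\end{equation}
To our knowledge, no better bound that is uniform in the initial state has appeared. Butz also raised the question of a central limit theorem. For potentials that decorrelate in time such a theorem is known, with fluctuations of size $\lambda$; see \cite{kpr} and the discussion in \cite{butz}.

In this paper we replace (\ref{butzbound}) by the two-sided estimate
\begin{equation}
\label{twosided}
c\,\lambda^{r/2}\le\sup_{\norm{\phi_0}_2\le1}\bbE|Y-\bbE Y|^r\le C\lambda^{r/2}.
\end{equation}
It holds for all $r,T>0$ and small $\lambda$, with constants depending on $J,T,r$. The upper bound holds for every $J$, and the lower bound for every real $J$ outside a hyperplane. In particular, the scale $\lambda$ is not correct uniformly in the initial state. It is correct for a fixed initial state in $\ell^1$, and there we prove the central limit theorem.

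The exponent in (\ref{twosided}) has a simple explanation. The lattice dispersion relation has distinct saddle points of equal energy. Wave packets of width $\lambda^{-1}$ at two of them stay at rest for a time $\lambda^{-2}$. They are coupled by an average of $\lambda V$ over $\lambda^{-3}$ sites, which has size $\lambda^{5/2}$. Hence a random amount of mass of order $\lambda^{1/2}$ passes from one packet to the other.

Our proof of the upper bound uses no graph expansion. The closest earlier work in method is that of Black, Drogin and Hern\'andez \cite{bdh1,bdh2}. They combine matrix concentration, the Poincar\'e inequality and a self-consistent equation to control the resolvent, and deduce time-averaged diffusion for a particle started at one site. Section \ref{basic} adapts their argument. Two difficulties remain. The resolvent analysis of \cite{bdh2} excludes the critical energies, which are the ones that determine (\ref{twosided}). Also, matrix concentration loses logarithms. We remove this loss by a bootstrap for the columns of the resolvent. It rests on the fact, proved in Appendix \ref{app_green}, that the free Green function on $\bbZ^3$ is bounded in $\ell^p$ for some $p<4$, uniformly in the energy. Kato's smoothing argument \cite{kato} then leads from the resolvent to fixed times and arbitrary initial states.

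\section{Main result}
\label{main_result}
Let $d\ge3$, $\bbT^d=\bbR^d/\bbZ^d$ and $\widehat f(k)=\sum_xf(x)e^{-2\pi ik\cdot x}$. Then $H_0$ is the Fourier multiplier $e(k)=d-\sum_j\cos2\pi k_j$. We write $U(t)=e^{-itH}$, $U_0(t)=e^{-itH_0}$ and $\eta=\lambda^2$. Initial states are deterministic, and scalar products are antilinear in the first argument. The scaled Wigner transform of \cite{butz} acts on $J\in\caS(\bbR^d\times\bbT^d)$ by
\begin{equation}
\label{defA}
\langle J,W^\eta[\phi]\rangle=\langle\phi,A_J\phi\rangle,\qquad
(A_J)_{xy}=\int_{\bbT^d}\overline{J\big(\eta\tfrac{x+y}2,k\big)}\,e^{2\pi ik\cdot(x-y)}\,\dd k .
\end{equation}
We study the random variable
\[
Y_J(T)=\langle J,W^\eta[U(T/\eta)\phi_0]\rangle .
\]
Its expectation is described by the following known result.

\begin{thm}[{\cite{chen_rs}, in the form of \cite[Theorem 1]{butz}}]
\label{thm_mean}
Let $d=3$ and let the potential be Gaussian. Let $\phi_0^{(\eta)}$ be an $\ell^2$-bounded sequence of initial states, and $\mu_0$ a measure such that $\langle J,W^\eta[\phi^{(\eta)}_0]\rangle\to\int\overline J\,\dd\mu_0$ for all $J$ as $\eta\to0$. Then $\bbE Y_J(T)\to\int\overline J\,\dd\mu_T$ for all $J$ and $T>0$, where $\mu_T$ is the weak solution of
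\begin{equation}
\label{boltzmann}
(\partial_T+\sin(2\pi k)\cdot\nabla_X)\mu_T(X,k)=2\pi\int_{\bbT^3}\delta(e(u)-e(k))\big(\mu_T(X,u)-\mu_T(X,k)\big)\dd u .
\end{equation}
\end{thm}

Our main theorem bounds the deviations from the expectation in terms of
\[
\sigma=\sigma(\lambda)=\begin{cases}\lambda^{1/2}&\text{if }d=3,\\ \lambda|\log\lambda|^7&\text{if }d=4,\\ \lambda&\text{if }d\ge5.\end{cases}
\]

\begin{thm}
\label{thm_main}
Let $d\ge3$ and let the potential be Gaussian or bounded. There are $\lambda_0>0$ and, for each $J\in\caS(\bbR^d\times\bbT^d)$, a constant $C_J$ such that
\begin{equation}
\label{mainbound}
\norm{Y_J(T)-\bbE Y_J(T)}_{L^r(\bbP)}\le C_J\sqrt r\,(1+T)\,\sigma
\end{equation}
for all $\lambda\le\lambda_0$, $\norm{\phi_0}_2\le1$, $T\ge0$ and $r\ge1$. Consequently, for some $c_J>0$ and all $u>0$,
\begin{equation}
\label{tail}
\bbP\big(|Y_J(T)-\bbE Y_J(T)|>u\big)\le2\exp\Big(-\frac{c_Ju^2}{(1+T)^2\sigma^2}\Big).
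\end{equation}
The bound (\ref{mainbound}) also holds, with $C\norm A$ in place of $C_J$, if $A_J$ is replaced by any deterministic operator $A$ whose kernel is supported in $\{|x|_\infty,|y|_\infty\le\lambda^{-4}\}$.
\end{thm}

In $d=3$ this gives self-averaging at every time $t\ll\lambda^{-5/2}$, a range which contains the diffusive time scales of \cite{esy,bdh2}.

For the next two theorems let $d=3$ and let $J$ be real. Let $J_T$ be the solution of the adjoint of (\ref{boltzmann}) with initial value $J$, so that $\int J\,\dd\mu_T=\int J_T\,\dd\mu_0$. By (\ref{l1decay}) below, the measures $\delta(e(u)-E)\dd u$ have bounded mass and are weakly continuous in $E$. The collision expansion therefore shows that $J_T$ is bounded and continuous. Put
\[
b(k)=J_T(0,k),
\]
and let $B$ be the Fourier multiplier with symbol $b$. The points $k^{(1)}=(\frac12,0,0)$ and $k^{(2)}=(0,\frac12,0)$ are saddle points of $e$ with the same energy.

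\begin{thm}
\label{thm_lower}
Let $d=3$, let the potential be Gaussian, and let $T>0$. Suppose that $J$ is real and $b(k^{(1)})\ne b(k^{(2)})$. Then there are $c>0$ and normalized initial states $\phi_0^{(\eta)}$ such that, for all small $\lambda$,
\[
\bbP\big(|Y_J(T)-\bbE Y_J(T)|\ge c\lambda^{1/2}\big)\ge c .
\]
\end{thm}

Such test functions exist for every $T$. Let $J(X,k)=\cos2\pi k_1-\cos2\pi k_2$ for $|X|\le2T$. This function has mean zero on each energy surface, and speeds in (\ref{boltzmann}) are at most $\sqrt3$. Hence $b(k)=e^{-\nu(k)T}J(0,k)$, where $\nu(k)<\infty$ is the total collision rate, and $b(k^{(1)})<0<b(k^{(2)})$. Theorems \ref{thm_main} and \ref{thm_lower} together give (\ref{twosided}).

\begin{thm}
\label{thm_clt}
Let $d=3$, let the potential be Gaussian, and let $\phi_0\in\ell^1(\bbZ^3)$ be independent of $\lambda$. For real $J$ and $T>0$, the integral
\begin{equation}
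\label{defg}
g_b(x)=2\im\int_0^\infty\overline{(U_0(s)B\phi_0)(x)}\,(U_0(s)\phi_0)(x)\,\dd s
\end{equation}
converges in $\ell^2(\bbZ^3)$, and as $\lambda\to0$,
\[
\lambda^{-1}\big(Y_J(T)-\bbE Y_J(T)\big)\longrightarrow\caG(b):=\sum_xg_b(x)\,\omega_x\qquad\text{in }L^2(\bbP).
\]
\end{thm}

The limits for different $J$ and $T$ are jointly Gaussian. Since $b=J_T(0,\cdot)$, the theorem says that the rescaled fluctuation converges to the weak solution of (\ref{boltzmann}) with the random initial value $\delta_0\otimes\caG$. The limit is not trivial. If $J(X,k)=e(k)$ for $|X|\le2T$, then $B=H_0$, and $g_b=-\int_0^\infty\partial_s|U_0(s)\phi_0|^2\dd s=|\phi_0|^2$.

The tail bound (\ref{tail}) also gives almost sure results.

\begin{thm}
\label{thm_as}
In the setting of Theorem \ref{thm_main}, fix $J$, $T$ and initial states with $\Vert\phi_0^{(\eta)}\Vert_2\le1$. Put $Y^*(\lambda)=\sup_{0\le\tau\le T}|Y_J(\tau)-\bbE Y_J(\tau)|$.
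\begin{itemize}
\item[(a)] If $\lambda_n\to0$ and $\sigma(\lambda_n)^2\log n\to0$, then $Y^*(\lambda_n)\to0$ almost surely.
\item[(b)] Suppose that for some $m\ge1$ we have $\Vert\phi_0^{(\eta)}-\phi_0^{(\eta')}\Vert_2\le m\eta^{-m}|\eta-\eta'|^{1/m}$ whenever $\eta\le\eta'\le4\eta\le1$. Then almost surely $Y^*(\lambda)=O(\sigma|\log\lambda|^{1/2})$ as $\lambda\to0$.
\end{itemize}
\end{thm}

Up to normalization, part (b) covers the WKB states of \cite[Theorem 3]{butz} and adds a rate.

We comment on what is and is not sharp. No bound $o(\lambda)$ can hold uniformly in $T\in[0,1]$ in any dimension. Indeed, take a Gaussian potential, $\phi_0=\delta_0$, $T=\lambda^2$ and $J(0,k)=e(k)$. Formula (\ref{gradient}) below gives $\lambda^{-1}\bbE[\omega_0Y_J(T)]\to1-|U_0(1)_{00}|^2>0$. Thus $\sigma$ is optimal for $d=3$ and $d\ge5$. We do not claim that the logarithm for $d=4$ or the growth in $T$ is optimal. Theorems \ref{thm_lower} and \ref{thm_clt} are proved only for Gaussian potentials and use Theorem \ref{thm_mean}. Theorems \ref{thm_main} and \ref{thm_as} do not use it.

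Section \ref{reduction} bounds the sensitivity of $Y_J(T)$ to the potential by one norm of the resolvent. This norm is estimated in Section \ref{resolvent}, and Theorem \ref{thm_main} is proved in Section \ref{proof_main}. Sections \ref{leading} and \ref{almostsure} contain the proofs of the other theorems. The appendices collect the estimates for $H_0$.

\section{Reduction to a resolvent norm}
\label{reduction}
Throughout, $\lambda$ is small and $\caL=|\log\lambda|$. We write $\norm\cdot_p$ for the $\ell^p$ norm, $p'$ for the dual exponent, $\norm\cdot_{p\to q}$ for operator norms, and $\norm F_{L^r\ell^q}=(\bbE\norm F_q^r)^{1/r}$. An operator norm without subscript is taken on $\ell^2$. Constants may depend on $d$ and on the law of $\omega_0$.

\subsection{Finite volume}
Let $\caB=\{|x|_\infty\le\lambda^{-4}\}$. From (\ref{defA}) we have
\begin{equation}
\label{kernel}
|(A_J)_{xy}|\le C_{J,n}(1+\eta|x+y|)^{-n}(1+|x-y|)^{-n}
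\end{equation}
for every $n$. Schur's test gives $\norm{A_J}\le C_J$ and $\norm{A_J-1_\caB A_J1_\caB}\le C_J\lambda^{100}$.

Let $\Lambda$ be a centered cube of side $L=\lceil\lambda^{-5}\rceil$, and let $N=L^d$. Let $U^\Lambda(t)$ be the propagator of $H$ on $\Lambda$ with periodic boundary conditions, extended by zero. Expand $U(t)$ and $U^\Lambda(t)$ in the hopping term, which has norm at most $d$. The $n$-th terms have norm at most $(d|t|)^n/n!$ and involve only paths of length $n$. Hence, for every potential, including $V=0$,
\begin{equation}
\label{finitespeed}
\norm{1_\caB(U(t)-U^\Lambda(t))}\le2\sum_{n\ge L/4}\frac{(d|t|)^n}{n!}\le\lambda^{100}\qquad(|t|\le2\lambda^{-3}).
\end{equation}
For these times we may therefore, at the cost of a deterministic error $O(\lambda^{100})$, work on the torus $\Lambda$. \emph{We do so from now on} and drop the superscript. After splitting the observable into real and imaginary parts, we have to study
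\[
Y=\langle\phi_t,A\phi_t\rangle,\qquad\phi_t=U(t)\phi_0,\qquad A=A^*,\qquad t=T\lambda^{-2}.
\]

\subsection{Concentration inequalities}
Let $F$ be a locally Lipschitz real function of $(\omega_w)_{w\in\Lambda}$. In the Gaussian case, $|\nabla F|$ denotes the Euclidean length of its gradient. In the bounded case, say $|\omega_w|\le\omega_*$, we put
\[
|\nabla F|^2=\sum_w\sup\,(F-F^w)_+^2 .
\]
Here the superscript $w$ means that $\omega_w$ has been replaced by another value in $[-\omega_*,\omega_*]$, and the supremum is over that value. In both cases,
\begin{equation}
\label{poincare}
\norm{(F-\bbE F)_+}_{L^r}\le C\sqrt r\,\big\Vert|\nabla F|\big\Vert_{L^r}\qquad(r\ge2).
\end{equation}
See \cite{pisier} for the Gaussian case and \cite[Theorem 2]{bblm} for the bounded case.

We need a vector-valued version. For $F$ with values in $\ell^q(\Lambda)$, let $\mathrm D_wF(y)$ be $|\partial F(y)/\partial\omega_w|$ in the Gaussian case and $\sup|F(y)-F^w(y)|$ in the bounded case. Put $\mathrm SF=(\sum_w(\mathrm D_wF)^2)^{1/2}$, a function on $\Lambda$.

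\begin{lma}
\label{lem_vector}
For $2\le q\le r<\infty$ we have $\norm{F-\bbE F}_{L^r\ell^q}\le C\sqrt r\norm{\mathrm SF}_{L^r\ell^q}$.
\end{lma}
\begin{proof}
Let $n=\norm{F-\bbE F}_q$. Applying (\ref{poincare}) with exponent $q$ to $\pm\re F(y)$ and $\pm\im F(y)$ and summing over $y$ gives $\bbE n\le C\sqrt q\norm{\mathrm SF}_{L^q\ell^q}$. If $g$ is a unit vector of $\ell^{q'}$ that norms $F-\bbE F$, then Minkowski's inequality gives
\[
|\nabla n|\le\Big(\sum_w\langle|g|,\mathrm D_wF\rangle^2\Big)^{1/2}\le\langle|g|,\mathrm SF\rangle\le\norm{\mathrm SF}_q .
\]
Now apply (\ref{poincare}) to $n$.
\end{proof}

We also use the matrix inequality of \cite[Theorems 1.2 and 1.3]{tropp}: for deterministic Hermitian $N\times N$ matrices $M_x$,
\begin{equation}
\label{nck}
\bbP\Big(\Big\Vert\sum_x\omega_xM_x\Big\Vert>u\Big)\le2N\exp\Big(-cu^2\Big/\Big\Vert\sum_xM_x^2\Big\Vert\Big).
\end{equation}

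\subsection{Smoothing}
Let $G(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$. With a constant $K\ge1$ that will be fixed in Section \ref{resolvent}, put
\[
\eps=K\lambda^2,\qquad\Gamma=\sup_{E\in\bbR}\norm{G(E+i\eps)}_{4/3\to4}\le\lambda^{-2}.
\]
We will often use the Ward identity $GG^*=\im G/\im z$. It implies
\begin{equation}
\label{ward}
\norm{G(z)}_{2\to p}^2\le\norm{G(z)}_{p'\to p}/\im z ,
\end{equation}
and likewise for $R_0$. For $f\in\ell^2$ define
\[
\alpha_f(x)=\Big(\int_0^t|(U(s)f)(x)|^2\dd s\Big)^{1/2}.
\]

\begin{lma}
\label{lem_smooth}
For every potential and every $f$, we have $\norm{\alpha_f}_4^2\le C(1+\eps t)\Gamma\norm f_2^2$.
\end{lma}
\begin{proof}
With $z=E+i\eps$ we have $G(z)^2=-\int_0^\infty se^{isz}U(s)\,\dd s$. Plancherel's theorem in $s$, Minkowski's inequality and (\ref{ward}) give
\[
\Big\Vert\int_0^\infty s^2e^{-2\eps s}|U(s)f|^2\dd s\Big\Vert_2\le\int\norm{G(z)^2f}_4^2\frac{\dd E}{2\pi}\le\frac\Gamma\eps\int\norm{G(z)f}_2^2\frac{\dd E}{2\pi}=\frac{\Gamma\norm f_2^2}{2\eps^2}.
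\]
Thus the integral of $|U(s)f|^2$ over $[1/\eps,2/\eps]$ has $\ell^2$ norm at most $C\Gamma\norm f_2^2$. By unitarity the same holds for every interval of length $1/\eps$. Cover $[0,t]$ by such intervals.
\end{proof}

This lemma controls the dependence of $Y$ on the potential, because Duhamel's formula gives
\begin{equation}
\label{gradient}
\frac{\partial Y}{\partial\omega_x}=2\lambda\im\int_0^t\overline{\psi_s(x)}\,\phi_s(x)\,\dd s,\qquad\psi_s=U(s-t)A\phi_t=U(s)\psi_0 .
\end{equation}
The vector $\psi_0$ is random, so it matters that Lemma \ref{lem_smooth} holds for all $f$ at once.

\section{Resolvent estimates}
\label{resolvent}
The aim of this section is the following bound.

\begin{lma}
\label{lem_gamma}
There are constants $K,C_0$ such that, with $\Gamma_0=C_0\sigma/\lambda$, we have $\bbP(\Gamma\le\Gamma_0)\ge\frac9{10}$ for all small $\lambda$.
\end{lma}

Let $I=[-2,2d+2]$, and let $\caE\subset I$ be a $\lambda^4$-net with $O(\lambda^{-4})$ points. With probability at least $1-e^{-c/\lambda^2}$ we have $\lambda\norm V\le1$, and then $\norm{G(E+i\eps)}\le1$ for $E\notin I$. Since $\norm{\partial_EG}\le\lambda^{-4}$, on this event
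\begin{equation}
\label{net}
\Gamma\le1+\max_{E\in\caE}\norm{G(E+i\eps)}_{4/3\to4}.
\end{equation}
So we fix $E\in\bbR$ and write $z=E+i\eps$ and $G=G(z)$. For $2\le p\le\infty$ put
\[
m_p=1+\sup_{\im\zeta\ge\lambda^2}\norm{R_0(\zeta)}_{p'\to p}.
\]
Clearly $m_2\le2\lambda^{-2}$. Lemma \ref{lem_free} gives $m_\infty\le C$ and $m_4\le C\lambda^{-1/2}$ in all dimensions $d\ge3$.

\subsection{Basic estimate}
\label{basic}
We follow \cite{bdh2}; the factorization in the first lemma goes back to Bourgain \cite{bourgain}. The constants in this subsection do not depend on $E$ or on $K\in[1,\caL^4]$.

\begin{lma}
\label{lem_apriori}
Let $D=|H_0-E-i\lambda^2\caL^4|$. There is an event $\Omega_E$ of probability at least $1-e^{-\caL^2}$ on which, for all $p,q\in[2,\infty]$ and all $f$,
\begin{equation}
\label{apriori}
\norm G_{p'\to q}\le C\caL^5(m_pm_q)^{1/2},\qquad\norm{Gf}_2\le C\caL^2\lambda^{-1}\Vert D^{-1/2}f\Vert_2 .
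\end{equation}
\end{lma}
\begin{proof}
Put $\eps_0=\lambda^2\caL^4$ and $z_0=E+i\eps_0$. By the spectral theorem,
\[
D^{-1}\le C\int_{\eps_0}^\infty\im R_0(E+iy)\,\frac{\dd y}y .
\]
Bounding $\norm{R_0}_{p'\to p}$ by $m_p$ for $y\le1$ and by $1/y$ for $y>1$, we obtain
\begin{equation}
\label{Dbound}
\Vert D^{-1/2}\Vert_{p'\to2}^2=\Vert D^{-1/2}\Vert_{2\to p}^2\le C\caL m_p .
\end{equation}
The matrices $M_x=\lambda D^{-1/2}1_{\{x\}}D^{-1/2}$ satisfy $\sum_xM_x^2=\lambda^2(D^{-1})_{00}D^{-1}\le C\caL^{-3}$. By (\ref{nck}), the event $\Omega_E=\{\lambda\Vert D^{-1/2}VD^{-1/2}\Vert\le\frac12\}$ has the stated probability.

The operator $D^{-1}(H_0-z_0)$ is unitary, so on $\Omega_E$ we have $\Vert D^{1/2}G(z_0)D^{1/2}\Vert\le2$. Insert this into
\[
G=G(z_0)+(z-z_0)G(z_0)^2+(z-z_0)^2G(z_0)\,G\,G(z_0),
\]
and use $|z-z_0|\le\eps_0$, $\norm{D^{-1}}\le1/\eps_0$ and $\norm G\le\lambda^{-2}$. This gives $\Vert D^{1/2}GD^{1/2}\Vert\le C\caL^4$. Both claims follow, the first by (\ref{Dbound}).
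\end{proof}

All norms of $G$ that occur below are at most $\lambda^{-2}$. The complement of $\Omega_E$ therefore contributes less than any power of $\lambda$ to moments of a fixed order.

Adding $v$ to $\omega_w$ changes $G_{yx}$ by
\begin{equation}
\label{rankone}
-\frac{\lambda v\,G_{yw}G_{wx}}{1+\lambda vG_{ww}} .
\end{equation}
On $\Omega_E$ we have $|G_{ww}|\le C\caL^5$, so for bounded $v$ the denominator is close to one. For both types of potential, for deterministic $f$ and for $2\le q\le r$, Lemma \ref{lem_vector} now gives
\begin{equation}
\label{fluct}
\norm{(G-\bbE G)f}_{L^r\ell^q}\le C\sqrt r\,\lambda\Big\Vert\Big(\sum_w|G_{\cdot\,w}|^2|(Gf)(w)|^2\Big)^{1/2}\Big\Vert_{L^r\ell^q}+C_r\lambda^{100}\norm f_2 .
\end{equation}
The same bound holds for a single component of $(G-\bbE G)f$. Define
\[
\Xi=\max_{x,y}|G_{xy}-\bbE G_{xy}|,\qquad\theta=\bbE G_{00},\qquad\zeta=z+\lambda^2\theta,\qquad Q=G-R_0(\zeta).
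\]
Note that $\im\zeta\ge\eps$, and that $\bbE G_{xx}=\theta$ for all $x$ by translation invariance.

\begin{lma}
\label{lem_mean}
For every $r<\infty$ we have $\norm\Xi_{L^r}\le C_r\lambda^{2/5}$. There is a random diagonal matrix $\caD$ with $\big\Vert\norm\caD\big\Vert_{L^2}\le C\norm\Xi_{L^2}+C\lambda\caL^{10}$ such that
\begin{equation}
\label{sce}
\bbE Q=\lambda^2R_0(\zeta)\,\bbE[\caD G].
\end{equation}
Consequently, for $p,q\in[2,\infty]$,
\begin{equation}
\label{meanbound}
\norm{\bbE Q}_{p'\to q}\le C\caL^5\big(\norm\Xi_{L^2}+\lambda\caL^{10}\big)(m_pm_q)^{1/2},
\end{equation}
and $|\theta|\le C_1$ for a constant $C_1$.
\end{lma}
\begin{proof}
We have $(\sum_w|G_{yw}G_{wx}|^2)^{1/2}\le\norm G_{1\to4}^2$. So (\ref{fluct}) and (\ref{apriori}) give $\norm{G_{xy}-\bbE G_{xy}}_{L^r}\le C_r\lambda^{1/2}\caL^{10}$. Taking the maximum costs a factor $N^{2/r}$. This proves the first claim for large $r$, and hence for all $r$.

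Since $(H_0-z)G+\lambda VG=1$, identity (\ref{sce}) follows from
\begin{equation}
\label{ibp}
\bbE[\omega_xG_{xy}]=-\lambda\,\bbE[(\theta+\caD_{xx})G_{xy}].
\end{equation}
In the Gaussian case this is integration by parts, with $\caD_{xx}=G_{xx}-\theta$.

In the bounded case, let $\tilde G$ be the resolvent with $\omega_x$ set to zero. It is independent of $\omega_x$, and $G_{xy}=\tilde G_{xy}-\lambda\omega_x\tilde G_{xx}G_{xy}$. For any centered $u(\omega_x)$ we get
\[
\bbE[u(\omega_x)G_{xy}]=-\lambda\,\bbE[u(\omega_x)\,\omega_x\tilde G_{xx}G_{xy}].
\]
Use this first with $u=\omega_x$ and then with $u=\omega_x^2-1$. The result is (\ref{ibp}) with
\[
\caD_{xx}=\omega_x^2(\tilde G_{xx}-\theta)-\lambda\theta(\omega_x^2-1)\omega_x\tilde G_{xx}.
\]
By (\ref{apriori}), $|\theta|\le C\caL^5$. By (\ref{rankone}), $|\tilde G_{xx}-G_{xx}|\le C\lambda\caL^{10}$ on $\Omega_E$. This gives the bound on $\caD$.

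Finally, (\ref{meanbound}) follows from (\ref{sce}), because $\norm{R_0(\zeta)}_{2\to q}\le\lambda^{-1}m_q^{1/2}$ by (\ref{ward}), and $\norm G_{p'\to2}\le C\caL^5\lambda^{-1}m_p^{1/2}$ on $\Omega_E$. The case $p=q=\infty$ shows that $|\theta|\le m_\infty+o(1)$.
\end{proof}

\subsection{Dimensions four and higher}
Take $K=1$. For $d=4$ we have $m_4\le C\caL^{3/2}$ by Lemma \ref{lem_free}. Lemma \ref{lem_gamma} then follows from (\ref{apriori}) and (\ref{net}).

For $d\ge5$ we have $m_4\le C$ and $m_p\le C$ with $p=15/4$. By Lemmas \ref{lem_apriori} and \ref{lem_mean}, with probability tending to one,
\[
\norm Q_{p'\to p}\le C\caL^5\quad\text{and}\quad\norm Q_{1\to\infty}\le\lambda^{1/3}\qquad\text{for all }E\in\caE .
\]
Interpolation gives $\norm Q_{4/3\to4}\le1$. Hence $\Gamma\le m_4+2$ by (\ref{net}), which proves Lemma \ref{lem_gamma} in this case.

\subsection{Dimension three}
\label{dim3}
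Fix the exponent $p\in[\frac72,4)$ from Lemma \ref{lem_green}, and put
\begin{equation}
\label{exponents}
\frac1q=\frac2p-\frac12,\qquad a=\frac1{10q},\qquad r=\frac{16}a .
\end{equation}
Then $14\le q<\infty$ and $N^{1/r}\le\lambda^{-a}$. Let $Z_x=\norm{G\delta_x}_p$ and $Z=\max_xZ_x$.

\begin{lma}
\label{lem_bootstrap}
If $K\ge4C_1$ is a sufficiently large constant, then uniformly in $E$,
\[
\norm Z_{L^r}\le C\lambda^{-a},\qquad\big\Vert\norm Q_{1\to q}\big\Vert_{L^{r/2}}\le C\lambda^{1-5a}.
\]
\end{lma}
\begin{proof}
Lemma \ref{lem_free} gives $m_p^{1/2}\le C\lambda^{-5/14}$, and $\frac5{14}<\frac25$. By (\ref{meanbound}) and Lemma \ref{lem_green}, we therefore have $\norm{\bbE G\delta_x}_p\le C$. To bound the fluctuation we use (\ref{fluct}). The triangle inequality in $\ell^{p/2}$ gives
\[
\Big\Vert\Big(\sum_w|G_{\cdot\,w}|^2|G_{wx}|^2\Big)^{1/2}\Big\Vert_p^2\le\sum_w|G_{wx}|^2Z_w^2 .
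\]
The matrix $(|G_{wx}|^2)$ is symmetric. By the Ward identity, its row sums are $\im G_{xx}/\eps\le(C_1+\Xi)/\eps$, so this number bounds its norm on $\ell^{r/2}$. The event $\{\Xi>1\}$ has probability smaller than any power of $\lambda$. For $\caZ=(\bbE\sum_xZ_x^r)^{1/r}<\infty$ we obtain
\[
\caZ\le CN^{1/r}+C\sqrt r\,\lambda\Big(\frac{C_1+1}{K\lambda^2}\Big)^{1/2}\caZ ,
\]
with $C$ independent of $K$. Choose $K$ so large that the last term is at most $\caZ/2$. Then $\norm Z_{L^r}\le\caZ\le C\lambda^{-a}$.

All rows and columns of $(|G_{yw}|^2)$ have $\ell^{p/2}$ norm at most $Z^2$, and $1+\frac2q=\frac2p+\frac2p$. Young's inequality for kernels gives
\[
\Big\Vert\sum_w|G_{\cdot\,w}|^2|G_{wx}|^2\Big\Vert_{q/2}\le Z^4 .
\]
Apply (\ref{fluct}) again, with exponents $q$ and $r/2$, and take the maximum over $x$:
\[
\big\Vert\norm{G-\bbE G}_{1\to q}\big\Vert_{L^{r/2}}\le CN^{2/r}\lambda^{1-2a}\le C\lambda^{1-4a}.
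\]
In particular $\norm\Xi_{L^2}\le C\lambda^{1-4a}$. Since $q>6$ we have $m_q\le C$, and (\ref{meanbound}) yields $\norm{\bbE Q}_{1\to q}\le C\lambda^{1-5a}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gamma} for $d=3$]
By Markov's inequality, $\bbP(\norm Q_{1\to q}>\lambda^{1-6a})\le C\lambda^8$. So with probability tending to one, $\norm Q_{1\to q}\le\lambda^{1-6a}$ for all $E\in\caE$. The matrix $Q$ is symmetric, so the same bound holds for $\norm Q_{q'\to\infty}$, and by the Riesz--Thorin theorem for $\norm Q_{(2q)'\to2q}$. Interpolate once more with $\norm Q_{2\to2}\le2\lambda^{-2}$. With $\vartheta=\frac q{2(q-1)}$ this gives
\[
\norm Q_{4/3\to4}\le2\lambda^{\vartheta(1-6a)-2(1-\vartheta)}\le2\lambda^{-\frac12+\frac3{2(q-1)}-6a}=o(\lambda^{-1/2}).
\]
Since $\norm{R_0(\zeta)}_{4/3\to4}\le m_4\le C\lambda^{-1/2}$, the claim follows from (\ref{net}).
\end{proof}

\section{Proof of the main theorem}
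\label{proof_main}
We may assume that $(1+T)\sigma\le c_0$ for a small constant $c_0$, since otherwise (\ref{mainbound}) follows from $|Y|\le\norm A$. Then $t\le\lambda^{-3}$, so the reduction to $\Lambda$ applies. Normalize $\norm A\le1$, so that $|Y|\le1$, and put
\[
\Theta=\min(\Gamma/\Gamma_0,6).
\]

\begin{lma}
\label{lem_slope}
Almost surely $|\nabla\Theta|\le C\sigma$. On $\{\Theta\le5\}$ we have $|\nabla Y|\le C(1+T)\sigma$.
\end{lma}
\begin{proof}
Multiplication by $h$ maps $\ell^4$ to $\ell^{4/3}$ with norm at most $\norm h_2$. If $\Gamma'$ belongs to the potential $V+h$, the resolvent identity gives $|\Gamma-\Gamma'|\le\lambda\norm h_2\Gamma\Gamma'$, that is,
\begin{equation}
\label{lipschitz}
|1/\Gamma-1/\Gamma'|\le\lambda\norm h_2 .
\end{equation}
On $\{\Theta\le5\}$, Lemma \ref{lem_smooth} gives $\norm{\alpha_f}_4^2\le\caM\norm f_2^2$ for all $f$, with $\caM=C(1+T)\Gamma_0$.

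\emph{Gaussian potentials.} By (\ref{lipschitz}), $\Theta$ is $36\lambda\Gamma_0$-Lipschitz. By (\ref{gradient}), on $\{\Theta\le5\}$ we have $|\nabla Y|\le2\lambda\norm{\alpha_{\psi_0}}_4\norm{\alpha_{\phi_0}}_4\le2\lambda\caM$.

\emph{Bounded potentials.} If $\Theta^w<\Theta$ for some $w$, then $\Gamma^w<6\Gamma_0$, and so $\Gamma\le7\Gamma_0$ by (\ref{lipschitz}). In that case all denominators in (\ref{rankone}) are close to one. Choose $E$ and unit vectors $f,g\in\ell^{4/3}$ with $\Gamma=|\langle g,Gf\rangle|$. Then, for every $w$,
\[
\Gamma-\Gamma^w\le C\lambda|(G^*g)(w)|\,|(Gf)(w)| .
\]
The right side has $\ell^2$ norm at most $C\lambda\Gamma^2$. Hence $|\nabla\Theta|\le C\lambda\Gamma_0$.

Now let $\Theta\le5$, and change $\omega_w$ by $v$. Duhamel's formula reads
\begin{equation}
\label{duhamel}
\phi^w_s-\phi_s=-i\lambda v\int_0^s\phi^w_u(w)\,U(s-u)\delta_w\,\dd u .
\end{equation}
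The function $y\mapsto y|G(E+iy)_{ww}|$ is nondecreasing, since $|\partial_yG_{ww}|\le\im G_{ww}/y$. Take $y=\eps/(1+\eps t)$. By Plancherel's theorem, the causal convolution with $U(s)_{ww}$ has norm on $L^2[0,t]$ at most
\[
e^{yt}\sup_E|G(E+iy)_{ww}|\le e(1+\eps t)\Gamma\le C\caM .
\]
As $\lambda\caM\le Cc_0$ is small, evaluating (\ref{duhamel}) at $w$ gives $\norm{\phi^w_\cdot(w)}_{L^2[0,t]}\le2\alpha_{\phi_0}(w)$. Inserting this into (\ref{duhamel}), we find for every $f$
\[
|\langle U(t)f,\phi^w_t-\phi_t\rangle|\le C\lambda\,\alpha_f(w)\,\alpha_{\phi_0}(w).
\]
In particular $\norm{\phi_t^w-\phi_t}_2\le C\lambda\caM^{1/2}\alpha_{\phi_0}(w)$. Taking also $f=\psi_0$, we conclude that
\[
|Y^w-Y|\le C\lambda\,\alpha_{\psi_0}(w)\,\alpha_{\phi_0}(w)+C\lambda^2\caM\,\alpha_{\phi_0}(w)^2 .
\]
The right side has $\ell^2$ norm at most $C\lambda\caM+C(\lambda\caM)^2\le C(1+T)\sigma$.
\end{proof}

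Consider $F=\max(Y,\Theta-4)$. At almost every point, $|\nabla F|$ is bounded by the corresponding quantity for a function that attains the maximum. Where $Y$ attains it, we have $\Theta\le5$. So Lemma \ref{lem_slope} gives $|\nabla F|\le C(1+T)\sigma$ almost surely.

Since $Y\ge-1$, we have $0\le F-Y\le(\Theta-3)_+$. Lemma \ref{lem_gamma} gives $\bbE\Theta\le2$, so by (\ref{poincare})
\[
\bbE(F-Y)\le\bbE(\Theta-\bbE\Theta)_+\le C\sigma .
\]
Using (\ref{poincare}) once more, we obtain for $r\ge2$
\[
\norm{(Y-\bbE Y)_+}_{L^r}\le\norm{(F-\bbE F)_+}_{L^r}+\bbE(F-Y)\le C\sqrt r\,(1+T)\sigma .
\]
Replacing $A$ by $-A$ bounds the negative part. This proves (\ref{mainbound}), and (\ref{tail}) follows from Markov's inequality by optimizing in $r$. \qed

\medskip
For later use, note that (\ref{poincare}) also gives $\bbP(\Gamma>3\Gamma_0)\le(C\sqrt r\sigma)^r$ for all $r\ge2$. Since $\Gamma\le\lambda^{-2}$, it follows that
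\begin{equation}
\label{gammamoment}
\norm\Gamma_{L^2}\le C\Gamma_0 .
\end{equation}

\section{The leading fluctuations}
\label{leading}
In this section $d=3$, the potential is Gaussian, $J$ is real, $A=1_\caB A_J1_\caB$, and $T>0$ is fixed. Constants may depend on $J$ and $T$. The exponents $q$ and $a$ are those of (\ref{exponents}).

\subsection{Approximation of the gradient}
We show that in (\ref{gradient}) one may replace $\phi_s$ by the free wave $\phi^0_s=U_0(s)\phi_0$, and stop the integral once this wave has dispersed. Put
\[
g^S(x)=2\im\int_0^S\overline{\psi_s(x)}\,\phi^0_s(x)\,\dd s .
\]

\begin{lma}
\label{lem_gradient}
Let $\norm{\phi_0}_2\le1$ and $\beta\ge1$, and suppose that
\begin{equation}
\label{beta}
\sup_x\int_\tau^{2\tau}|\phi^0_s(x)|^2\dd s\le\beta^2\tau^{-5/3}\qquad(0<\tau\le\lambda^{-3}).
\end{equation}
Then, for $1\le S\le t$,
\[
\Vert\lambda^{-1}\nabla Y-g^S\Vert_{L^2\ell^2}\le C\beta S^{-1/3}+C\min\big(\lambda^{1/q}\norm{\phi_0}_1,\lambda^{-1/3}\big).
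\]
\end{lma}
\begin{proof}
Since $\norm{\psi_s}_2\le C$, the Cauchy--Schwarz inequality in $s$ gives
\begin{equation}
\label{dyadictail}
\Big\Vert\int_\tau^{2\tau}|\psi_s\phi^0_s|\,\dd s\Big\Vert_2\le C\tau^{1/2}\beta\tau^{-5/6}=C\beta\tau^{-1/3}.
\end{equation}
Hence $\norm{g^t-g^S}_2\le C\beta S^{-1/3}$. By Cauchy--Schwarz and Plancherel's theorem,
\[
|\lambda^{-1}\partial_{\omega_x}Y-g^t(x)|\le Ce^{\eps t}\alpha(x)\big(\gamma_1(x)+\gamma_2(x)\big),
\]
where $\alpha=\alpha_{\psi_0}$ and
\[
\gamma_1(x)^2=\int|(Q\phi_0)(x)|^2\dd E,\qquad\gamma_2(x)^2=\int\big|\big((R_0(\zeta)-R_0(z))\phi_0\big)(x)\big|^2\dd E .
\]
Here $e^{\eps t}=e^{KT}$ is a constant. Unitarity, Lemma \ref{lem_smooth}, (\ref{gammamoment}) and H\"older's inequality give
\begin{equation}
\label{alphabounds}
\norm\alpha_2\le C\lambda^{-1},\qquad\norm\alpha_{L^4\ell^4}\le C\lambda^{-1/4},\qquad\norm\alpha_{L^4\ell^{\tilde q}}\le C\lambda^{-1+3/q},
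\end{equation}
where $1/\tilde q=1/2-1/q$.

\emph{The term $\gamma_2$.} Expand $R_0(\zeta)-R_0(z)=\sum_{n\ge1}(\lambda^2\theta)^nR_0(z)^{n+1}$, and use $|\lambda^2\theta|\le\eps/4$. We have
\[
R_0(z)^{n+1}=i^{n+1}\int_0^\infty\frac{s^n}{n!}e^{isz}U_0(s)\,\dd s,\qquad\frac{(\eps s/4)^n}{n!}\le2^{-n}\eps s\,e^{\eps s/2}.
\]
Applying Plancherel's theorem to each term gives
\[
\gamma_2(x)^2\le C\int_0^\infty(\eps s)^2e^{-\eps s}|\phi^0_s(x)|^2\dd s\le C\beta^2\eps^{5/3}.
\]
In the last step we summed (\ref{beta}) over dyadic $\tau$; times beyond $\lambda^{-3}$ give an exponentially small contribution. Thus $\norm{\alpha\gamma_2}_2\le C\beta\lambda^{2/3}\le C\beta S^{-1/3}$.

\emph{The term $\gamma_1$.} For $u\ge2$, Minkowski's inequality gives
\[
\norm{\gamma_1}_{L^4\ell^u}^2\le\int\norm{Q\phi_0}_{L^4\ell^u}^2\dd E .
\]
For $E\notin I$, the identity $Q=-G(\lambda V+\lambda^2\theta)R_0(\zeta)$ shows that $\big\Vert\norm Q\big\Vert_{L^4}\le C\lambda\caL/|E|$. These energies contribute at most $C\lambda^2\caL^2\norm{\phi_0}_2^2$ to the integral.

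For $u=q$, Lemma \ref{lem_bootstrap} now gives $\norm{\gamma_1}_{L^4\ell^q}\le C\lambda^{1-5a}\norm{\phi_0}_1$. With (\ref{alphabounds}) we get $\norm{\alpha\gamma_1}_{L^2\ell^2}\le C\lambda^{1/q}\norm{\phi_0}_1$.

For $u=4$ and $E\in I$, we use (\ref{fluct}) with $\norm{G\delta_w}_4\le Z$, and (\ref{sce}) with $\norm{R_0(\zeta)}_{2\to4}\le C\lambda^{-5/4}$. Together with the second bound in (\ref{apriori}), they give
\[
\norm{Q\phi_0}_{L^4\ell^4}\le C\big(\lambda^{1-a}+\lambda^{2-\frac54+\frac25}\big)\caL^2\lambda^{-1}\Vert D^{-1/2}\phi_0\Vert_2 .
\]
Since $\int_I\Vert D^{-1/2}\phi_0\Vert_2^2\,\dd E\le C\caL$, we obtain $\norm{\gamma_1}_{L^4\ell^4}\le C\lambda^{-a}\caL^3$. By (\ref{alphabounds}), $\norm{\alpha\gamma_1}_{L^2\ell^2}\le C\lambda^{-1/3}$.
\end{proof}

To evaluate $g^S$ we need two more facts. The first is well known (see, e.g., \cite[Section 2]{notes}); we include a short proof.

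\begin{lma}
\label{lem_short}
For deterministic $f$ and all $s$, we have $\bbE\norm{(U(s)-U_0(s))f}_2^2\le C\lambda^2|s|\norm f_2^2$.
\end{lma}
\begin{proof}
The left side equals $2\re\langle U_0(s)f,(U_0(s)-\bbE U(s))f\rangle$. It suffices to show $\norm{\bbE U(s)-U_0(s)}\le C\lambda^2s$ for $0<s\le1/\eps$. By Lemma \ref{lem_mean}, $\norm{\max_x|G_{xx}|}_{L^2}\le C$ on the line $\im z=\eps$. By the Poisson formula the same holds on the line $\im z=1/s$. There we use $\bbE G-R_0=\lambda^2R_0\bbE[\operatorname{diag}(G)G]$. For unit vectors $f,g$, Fourier inversion gives
\[
|\langle g,(\bbE U(s)-U_0(s))f\rangle|\le C\lambda^2\int\norm{R_0^*g}_2\norm{Gf}_{L^2\ell^2}\dd E\le C\lambda^2s,
\]
because $\int\norm{R_0^*g}_2^2\dd E=\int\norm{Gf}_2^2\dd E=\pi s$.
\end{proof}

Call an $\ell^2$-bounded family $f=f^{(\eta)}$ \emph{concentrated} if $\Vert1_{\{\eta|x|>\varrho\}}f\Vert_2\to0$ for every $\varrho>0$.

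\begin{lma}
\label{lem_polar}
If $f$ and $g$ are concentrated, then $\bbE\langle U(t)f,AU(t)g\rangle-\langle f,Bg\rangle\to0$.
\end{lma}
\begin{proof}
By (\ref{finitespeed}) we may work on $\bbZ^3$, and by polarization we may take $f=g$. Every sequence $\eta\to0$ has a subsequence along which $|\widehat f|^2\dd k$ converges weakly to a measure $\mu$. By (\ref{defA}) and (\ref{kernel}), the Wigner transforms then converge to $\delta_0\otimes\mu$. By Theorem \ref{thm_mean} and the continuity of $b$, both terms converge to $\int b\,\dd\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_clt}}
We may assume $\norm{\phi_0}_2=1$. By (\ref{l2decay}), condition (\ref{beta}) holds with $\beta=C\norm{\phi_0}_1$, and on $\bbZ^3$ it holds for all $\tau$. The argument for (\ref{dyadictail}) shows that (\ref{defg}) converges in $\ell^2$, and that the part $s>S$ of that integral has norm $O(S^{-1/3})$.

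For fixed $s$ and $x$ we have $\psi_s(x)=\langle U(t)U(-s)\delta_x,AU(t)\phi_0\rangle$. By Lemma \ref{lem_short}, replacing $U(-s)$ by $U_0(-s)$ costs $O(\lambda)$ in $L^2(\bbP)$. The resulting variable has variance $O(\lambda)$, by Theorem \ref{thm_main} and polarization. Lemma \ref{lem_polar} identifies its mean. Therefore
\[
\psi_s(x)\longrightarrow(U_0(s)B\phi_0)(x)\qquad\text{in }L^2(\bbP).
\]
Fix $S$. Uniformly for $s\le S$, the free wave on $\Lambda$ converges in $\ell^2$ to the free wave on $\bbZ^3$. Moreover, $|\psi_s(x)|\le C$ and $\int_0^S|U_0(s)\phi_0|\,\dd s\in\ell^2$. By dominated convergence, $g^S$ tends in $L^2\ell^2$ to the part $s\le S$ of (\ref{defg}).

Now apply Lemma \ref{lem_gradient}, and let first $\lambda\to0$ and then $S\to\infty$. This gives $\Vert\lambda^{-1}\nabla Y-g_b\Vert_{L^2\ell^2}\to0$. By (\ref{poincare}), the variance of $\lambda^{-1}Y-\sum_{x\in\Lambda}g_b(x)\omega_x$ tends to zero, which proves the theorem. \qed

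\subsection{Proof of Theorem \ref{thm_lower}}
Let $M=\kappa/\lambda$ and $S=\rho M^2$. We will choose $\rho\ge1$ large and then $\kappa>0$ small, in particular so that $S\le t$. Fix a real Schwartz function $F$ on $\bbR$ with $\norm F_{L^2}=1$ and Fourier support in $[-1,1]$. Put $f(n)=M^{-1/2}F(n/M)$ for $n\in\bbZ$. For large $M$, Poisson summation gives $\sum f^2=1$ and $\sum f^4=\norm F_{L^4}^4/M$. Define
\begin{align*}
\varphi_j(x)&=(-1)^{x_j}f(x_1)f(x_2)f(x_3)\quad(j=1,2),\qquad\phi_0=(\varphi_1+i\varphi_2)/\sqrt2,\\
h(x)&=(-1)^{x_1+x_2}M^{3/2}f(x_1)^2f(x_2)^2f(x_3)^2 .
\end{align*}
The Fourier support of $\varphi_j$ lies within $C/M$ of $k^{(j)}$, so $\norm{\phi_0}_2=1$. Also $\norm h_2\le C$ and $\norm h_\infty\le CM^{-3/2}$. These functions are negligible outside $\caB$. By (\ref{finitespeed}) we may therefore compute free evolutions on $\bbZ^3$.

Let $u_s$ be the free evolution of $f$ on $\bbZ$. The free evolution of $(-1)^nf(n)$ is $e^{-2is}(-1)^n\overline{u_s(n)}$. Van der Corput's lemma gives $|u_s|\le C\min(M^{-1/2},M^{1/2}s^{-1/2})$, and so
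\[
\int_\tau^{2\tau}|\phi^0_s(x)|^2\dd s\le C\min(\tau M^{-3},M^3\tau^{-2})\le CM^{7/3}\tau^{-5/3}.
\]
Thus Lemma \ref{lem_gradient} applies with $\beta=CM^{7/6}$. Since $\lambda^{-1/3}=o(M^{1/2})$, it gives
\begin{equation}
\label{low1}
\big|\langle h,\lambda^{-1}\bbE\nabla Y-\bbE g^S\rangle\big|\le\big(C\rho^{-1/3}+o(1)\big)M^{1/2}.
\end{equation}

Next, $\langle h,g^S\rangle=2\im\int_0^S\langle U(t)\phi_0,AU(t)U(-s)h\phi^0_s\rangle\dd s$. Put $\xi=\int_0^SU_0(-s)h\phi^0_s\,\dd s$. By Lemma \ref{lem_short},
\begin{equation}
\label{low2}
\big|\langle h,\bbE g^S\rangle-2\im\bbE\langle U(t)\phi_0,AU(t)\xi\rangle\big|\le C\lambda S^{3/2}M^{-3/2}=C\kappa\rho^{3/2}M^{1/2}.
\end{equation}
We have $\norm\xi_2\le C\rho M^{1/2}$. The Fourier support of $h\phi_s^0$ lies within $C/M$ of the two saddle points, where $|\nabla e|\le C/M$. Hence
\[
\big\Vert|x|\,U_0(-s)h\phi^0_s\big\Vert_2\le C(M+s/M)M^{-3/2},\qquad\big\Vert|x|\,\xi\big\Vert_2\le C\rho^2M^{3/2}.
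\]
As $\eta M\to0$, both $\phi_0$ and $M^{-1/2}\xi$ are concentrated. Also $B\varphi_j=b(k^{(j)})\varphi_j+o(1)$ in $\ell^2$. The product structure gives
\[
\caI(s):=\langle U_0(s)\varphi_1,h\,U_0(s)\varphi_2\rangle=M^{3/2}\Big|\sum_nf(n)^2u_s(n)^2\Big|^2\sum_nf(n)^2|u_s(n)|^2\ge0 ,
\]
and the corresponding diagonal terms are real. Lemma \ref{lem_polar} therefore yields
\begin{equation}
\label{low3}
2\im\bbE\langle U(t)\phi_0,AU(t)\xi\rangle=\big(b(k^{(1)})-b(k^{(2)})\big)\int_0^S\caI(s)\,\dd s+o(M^{1/2}).
\end{equation}
Since $\norm{u_s-f}_2\le Cs/M^2$, we have $\caI(s)\ge cM^{-3/2}$ for $s\le cM^2$. So the integral in (\ref{low3}) is at least $c_1M^{1/2}$, with $c_1>0$ independent of $\rho$ and $\kappa$.

Choose $\rho$ and then $\kappa$ so that the errors in (\ref{low1}) and (\ref{low2}) are together less than half of this main term. Then $|\langle h,\bbE\nabla Y\rangle|\ge c\lambda M^{1/2}=c(\kappa\lambda)^{1/2}$. Gaussian integration by parts and Bessel's inequality give
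\[
\operatorname{Var}Y\ge\sum_x\big(\bbE[\omega_xY]\big)^2=\norm{\bbE\nabla Y}_2^2\ge c\lambda .
\]
By Theorem \ref{thm_main}, $\bbE|Y-\bbE Y|^4\le C\lambda^2$. The Paley--Zygmund inequality completes the proof. \qed

\section{Almost sure convergence}
\label{almostsure}
We prove Theorem \ref{thm_as}. Up to a deterministic error $O(\lambda^{100})$, we may replace $Y_J(\tau)$ by its finite volume version. Outside an event of probability $e^{-c/\lambda^2}$ we have $\lambda\norm V\le1$ on $\Lambda$, and then this version is $C\lambda^{-2}$-Lipschitz in $\tau$. On each cell of a grid of spacing $\lambda^3$ in $[0,T]$, it therefore varies by $O(\lambda)$, and so does its expectation. By (\ref{tail}),
\[
\bbP(Y^*(\lambda)>u+C\lambda)\le C\lambda^{-3}e^{-cu^2/\sigma^2}+e^{-c/\lambda^2}.
\]
For fixed $u>0$ and small $\lambda$, the right side is at most $e^{-c_u/\sigma^2}$. This is summable along $\lambda_n$, and the Borel--Cantelli lemma gives (a).

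For (b), consider $2^{-n}\le\lambda\le2^{1-n}$, and use for all these $\lambda$ the boxes $\caB$ and $\Lambda$ that belong to $2^{-n}$. Outside an event of probability $e^{-c4^n}$ we have $\norm V\le2^n$ on $\Lambda$. Then the derivatives of $U(\tau/\lambda^2)$ in $\lambda$ and $\tau$ have norm at most $C2^{3n}$. By (\ref{defA}), $\eta\partial_\eta A_J=A_{X\cdot\nabla_XJ}$ is bounded. Together with the assumption on the initial states, this shows that the finite volume version of $Y_J(\tau)$ is $\frac1m$-H\"older in $(\lambda,\tau)$ with constant $2^{Cn}$.

Hence there is a grid of at most $2^{C'n}$ points $(\lambda,\tau)$ on whose cells this variable and its expectation vary by $O(2^{-n})$. Apply (\ref{tail}) at each grid point with $u=C''\sigma\sqrt n$. For large $C''$ the total exceptional probability is summable in $n$, and (b) follows. \qed

\appendix
\section{Basic estimates for the free dynamics}
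\label{app_basic}
Estimates of the following type are known; see \cite{km,tt,taira,ychen}, where sharper forms are given in several cases. We prove what we need by the Stein--Tomas argument.

\begin{lma}
\label{lem_free}
On $\bbZ^d$ and on $\Lambda$ we have $m_\infty\le C$ for $d\ge3$, and
\begin{itemize}
\item for $d=3$: $m_p\le C_p\lambda^{1-6/p}$ if $2\le p<6$, and $m_p\le C_p$ if $p>6$;
\item for $d=4$: $m_4\le C\caL^{3/2}$;
\item for $d\ge5$: $m_p\le C$ if $p\ge15/4$.
\end{itemize}
For $d=3$ we also have, for all $\tau>0$ on $\bbZ^3$ and for $\tau\le\lambda^{-3}$ on $\Lambda$,
\begin{equation}
\label{l2decay}
\sup_x\int_\tau^{2\tau}|U_0(s)_{x0}|^2\dd s\le C\tau^{-5/3}.
\end{equation}
\end{lma}
\begin{proof}
On $\bbZ^d$ we have $|U_0(s)_{x0}|=\prod_j|\mathsf J_{x_j}(s)|$, with Bessel functions $\mathsf J_n$. They obey the classical bound
\[
|\mathsf J_n(s)|\le C\min\big(s^{-1/3},|s^2-n^2|^{-1/4}\big)\qquad(s\ge1,\ n\in\bbZ).
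\]
For $\tau\ge1$, the integral $\int_\tau^{2\tau}|\mathsf J_n(s)|^m\dd s$ is therefore at most $C\tau^{-1/2}$ for $m=3$, at most $C\tau^{-1}\log2\tau$ for $m=4$, and at most $C_m\tau^{(1-m)/3}$ for $m>4$. H\"older's inequality with $m=6$ gives (\ref{l2decay}), which is trivial for $\tau\le1$. With $m=d$ it gives
\begin{equation}
\label{l1decay}
\sup_x\int_\tau^{2\tau}|U_0(s)_{x0}|\,\dd s\le Cn_d(\tau),\qquad n_d(\tau)=\begin{cases}\tau^{-1/2}&(d=3),\\ \tau^{-1}\log2\tau&(d=4),\\ \tau^{-4/3}&(d\ge5).\end{cases}
\end{equation}

Choose $0\le\chi\in C_c^\infty((1,4))$ with $\sum_{j\in\bbZ}\chi(2^{-j}s)=1$ for $s>0$. For $z=E+iy$, $y>0$, write
\begin{equation}
\label{dyadic}
R_0(z)=R_*+\sum_{\tau=1,2,4,\dots}R_\tau,\qquad R_\tau=i\int\chi(s/\tau)e^{isz}U_0(s)\,\dd s .
\end{equation}
The term $R_*$ comes from times $s\le2$, so $\norm{R_*}\le2$. Interpolating between unitarity and (\ref{l1decay}) gives
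\[
\norm{R_\tau}_{p'\to p}\le Ce^{-y\tau}\tau^{2/p}n_d(\tau)^{1-2/p}.
\]
Summing over $\tau$ for $y\ge\lambda^2$ proves the bounds on $m_p$.

The kernels on $\Lambda$ are the periodizations of those on $\bbZ^d$. For $\im z\ge\lambda^2$ and $s\le2\lambda^{-3}$, the parts $|x|_\infty\ge L/10$ of $R_0(z)_{x0}$ and $U_0(s)_{x0}$ have $\ell^1$ norm $O(\lambda^{100})$, by the expansion used for (\ref{finitespeed}). The remaining parts have range $L/10$. Their norms on $\Lambda$ are bounded by a constant times their norms on $\bbZ^d$, as one sees by cutting $\Lambda$ into boundedly many boxes of side at most $L/4$.
\end{proof}

\section{Summability of the free Green function}
\label{app_green}
The four-denominator estimate of Erd\H{o}s and Salmhofer \cite{es} bounds the $\ell^4$ norm of the free Green function up to logarithms, away from finitely many energies. We need an exponent below $4$, and we need all energies.

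\begin{lma}
\label{lem_green}
Let $d=3$. There are $p\in[\frac72,4)$ and $C$ such that $\norm{R_0(z)\delta_0}_p\le C$, for all $\im z>0$ on $\bbZ^3$ and for all $\im z\ge\lambda^2$ on $\Lambda$.
\end{lma}
\begin{proof}
As in Lemma \ref{lem_free}, it suffices to work on $\bbZ^3$. In this proof we rescale momenta to $[0,2\pi)^3$ and write $c_j=\cos k_j$, so that $e(k)=3-c_1-c_2-c_3$. The function $f=R_\tau\delta_0$ from (\ref{dyadic}) is
\[
f(x)=\frac{i\tau}{(2\pi)^3}\iint\chi(u)e^{-y\tau u}e^{i\tau\Phi(k,u)}\dd u\,\dd k,\qquad\Phi=u(E-e(k))+\frac{x\cdot k}\tau .
\]
All derivatives of $\chi(u)e^{-y\tau u}$ are bounded uniformly in $y$ and $\tau$. Hence
\begin{equation}
\label{fhat}
|\widehat f(k)|\le C\tau(1+\tau|e(k)-E|)^{-1}.
\end{equation}
By (\ref{l1decay}), the density of states is bounded, and we obtain
\begin{equation}
\label{twoinfty}
\norm f_2\le C\tau^{1/2},\qquad\norm f_\infty\le C\tau^{-1/2}.
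\end{equation}
We will show that $\norm f_4\le C\tau^{-c}$ for some $c>0$. Interpolation with the $\ell^2$ bound then gives $\norm f_p\le C\tau^{-c/2}$ for some $p\in[\frac72,4)$, and summing (\ref{dyadic}) proves the lemma.

The derivatives of $\Phi$ of order at least two are bounded independently of $x$, $E$ and $\tau$. Its Hessian determinant in $(k,u)$ is $-u^2P(k)$, where
\[
P=\sum_j\sin^2k_j\prod_{i\ne j}c_i=c_1c_2+c_2c_3+c_3c_1-(c_1+c_2+c_3)c_1c_2c_3 .
\]
Let $\rho=\tau^{-1/24}$. Split $f=f_1+f_2$ by multiplying $\widehat f$ with a smooth partition of unity in the variable $P/\rho$, so that $|P|\ge\rho$ on the support of $\widehat{f_1}$ and $|P|\le2\rho$ on the support of $\widehat{f_2}$.

\emph{The nondegenerate part.} We use the differencing proof of stationary phase \cite[Chapter VIII]{stein}. Cut the integral for $f_1$ into $O(\rho^{-4})$ pieces. Their amplitudes $g$ are supported in balls of radius $c\rho$ in the variable $v=(k,u)$, and have $j$-th derivatives $O(\rho^{-j})$. On such a ball the smallest singular value of $\Phi''$ is at least a constant times $\rho$. If $c$ is small, it follows that $|\nabla\Phi(v+h)-\nabla\Phi(v)|\ge c'\rho|h|$ there. The higher $v$-derivatives of $\Phi(v+h)-\Phi(v)$ are $O(|h|)$. Five integrations by parts in $v$ give
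\begin{align*}
\Big|\int ge^{i\tau\Phi}\dd v\Big|^2&=\iint g(v+h)\overline{g(v)}e^{i\tau(\Phi(v+h)-\Phi(v))}\dd v\,\dd h\\
&\le C\rho^4\int_{\bbR^4}\frac{\dd h}{(1+\tau\rho^2|h|)^5}\le C\tau^{-4}\rho^{-4}.
\end{align*}
Summing over the pieces, $\norm{f_1}_\infty\le C\tau^{-1}\rho^{-6}=C\tau^{-3/4}$. With (\ref{twoinfty}) we get
\[
\norm{f_1}_4^4\le C\tau^{-1/2},\qquad\norm{f_2}_\infty\le C\tau^{-1/2}.
\]

\emph{The degenerate part.} We bound the mass of $\{|P|\le2\rho\}$ on an energy surface $c_1+c_2+c_3=n$, where $|n|\le3$. On this surface,
\[
P=c_1(n-c_1)+(1-nc_1)\,c_2(n-c_1-c_2).
\]
This is quadratic in $c_2$, with leading coefficient $nc_1-1$. So the set of $(c_1,c_2)\in[-1,1]^2$ with $|P|\le2\rho$ has area at most
\[
C\int_{-1}^1\rho^{1/2}|1-nc_1|^{-1/2}\dd c_1\le C\rho^{1/2}.
\]
In the variables $(c_1,c_2)$, the measure $\delta(c_1+c_2+c_3-n)\dd k$ has density $8\prod_{j=1}^3(1-c_j^2)^{-1/2}$. This density is bounded in $L^{5/4}$, uniformly in $n$. Indeed, $w(c)=(1-c^2)^{-5/8}1_{\{|c|<1\}}$ lies in $L^{3/2}$, so $w*w*w$ is bounded by Young's inequality. By H\"older's inequality, the mass in question is at most $C\rho^{1/10}$.

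Now (\ref{fhat}) gives $\norm{f_2}_2^2\le C\tau\rho^{1/10}$. Hence $\norm{f_2}_4^4\le\norm{f_2}_\infty^2\norm{f_2}_2^2\le C\tau^{-1/240}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{anderson} P.~W. Anderson, Absence of diffusion in certain random lattices, \emph{Phys. Rev.} 109 (1958), 1492--1505.
\bibitem{bdh1} A.~Black, R.~Drogin and F.~Hern\'andez, Tail bounds for the Dyson series of random Schr\"odinger equations, arXiv:2502.02566.
\bibitem{bdh2} A.~Black, R.~Drogin and F.~Hern\'andez, Self-consistent equations and quantum diffusion for the Anderson model, arXiv:2506.06468.
\bibitem{bblm} S.~Boucheron, O.~Bousquet, G.~Lugosi and P.~Massart, Moment inequalities for functions of independent random variables, \emph{Ann. Probab.} 33 (2005), 514--560.
\bibitem{bourgain} J.~Bourgain, On random Schr\"odinger operators on $\bbZ^2$, \emph{Discrete Contin. Dyn. Syst.} 8 (2002), 1--15.
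\bibitem{butz} M.~Butz, Dynamical self-averaging for a lattice Schr\"odinger equation with weak random potential, arXiv:1312.6979.
\bibitem{chen_rs} T.~Chen, Localization lengths and Boltzmann limit for the Anderson model at small disorders in dimension 3, \emph{J. Stat. Phys.} 120 (2005), 279--337.
\bibitem{chen_lp} T.~Chen, Convergence in higher mean of a random Schr\"odinger to a linear Boltzmann evolution, \emph{Comm. Math. Phys.} 267 (2006), 355--392.
\bibitem{ychen} Y.~Chen, Uniform resolvent estimates for the discrete Schr\"odinger operator in higher dimensions, arXiv:2608.25458.
\bibitem{es} L.~Erd\H{o}s and M.~Salmhofer, Decay of the Fourier transform of surfaces with vanishing curvature, \emph{Math. Z.} 257 (2007), 261--294.
\bibitem{esy} L.~Erd\H{o}s, M.~Salmhofer and H.-T. Yau, Quantum diffusion for the Anderson model in the scaling limit, \emph{Ann. Henri Poincar\'e} 8 (2007), 621--685.
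\bibitem{erdyau} L.~Erd\H{o}s and H.-T. Yau, Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation, \emph{Comm. Pure Appl. Math.} 53 (2000), 667--735.
\bibitem{notes} F.~Hern\'andez, Lecture notes on quantum diffusion and random matrix theory, arXiv:2511.04380.
\bibitem{kato} T.~Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966), 258--279.
\bibitem{kpr} T.~Komorowski, S.~Peszat and L.~Ryzhik, Limit of fluctuations of solutions of Wigner equation, \emph{Comm. Math. Phys.} 292 (2009), 479--510.
\bibitem{km} E.~L. Korotyaev and J.~S. M{\o}ller, Weighted estimates for the discrete Laplacian on the cubic lattice, arXiv:1701.03605.
\bibitem{pisier} G.~Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.
\bibitem{spohn} H.~Spohn, Derivation of the transport equation for electrons moving through random impurities, \emph{J. Stat. Phys.} 17 (1977), 385--412.
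\bibitem{stein} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{tt} Y.~Tadano and K.~Taira, Uniform bounds of discrete Birman--Schwinger operators, arXiv:1811.10279.
\bibitem{taira} K.~Taira, Uniform resolvent estimates for the discrete Schr\"odinger operator in dimension three, arXiv:2005.09366.
\bibitem{tropp} J.~A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.
\end{thebibliography}

\end{document}
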